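# On the Equivalence of Two Conditions of Algorithmic Equiresolution

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification: 14E15, 14D99.*

**Abstract.** Fix a good principalization algorithm in characteristic zero, and a family of ideals whose centers are proper over the parameter scheme. Encinas, Nobile and Villamayor showed that these centers are smooth over the parameter scheme if and only if a certain invariant $\tau$ of the fibers is constant, and that the algorithm then commutes with passage to the fibers. We give a short proof. The harder implication reduces to two chains of inequalities, each of which ends where it begins. These chains only require that $\tau$ be largest at the generic point, so the semicontinuity of $\tau$ and the stratification of Hilbert schemes follow as corollaries.

## INTRODUCTION

Hironaka [7] proved that singularities in characteristic zero can be removed by blowing up regular centers. The algorithms of [13], [1] and [4] prescribe these centers: at each step a function is defined on the ambient scheme, and the locus where it is largest is blown up. Given a family, one may therefore run the algorithm on the total space or on each member, and ask whether the results agree. For plane curves, questions of this kind belong to the theory of equisingularity of Zariski and Teissier (see [12]).

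An answer in every dimension was given by Encinas, Nobile and Villamayor [3], for the algorithms they call *good*. Their main theorem [3, Theorem 2.3] compares two conditions on a family of ideals over a scheme $T$. Condition (AE) asks that the centers of the total space be smooth over $T$. Condition $\tau$ involves only the fibers. One lists the successive maxima of the functions attached to a fiber, together with the numbers of components of its centers, and asks that this list $\tau(t)$ be independent of $t$.

An account of the theory appears in [2]. Nobile extended it to non-reduced parameter schemes and found further equivalent conditions ([9], [10]), working with one specific algorithm. For arbitrary good algorithms, the only proof known to us is that of [3].

That proof first reduces to a local base. To deduce (AE) from Condition $\tau$, it finds a dense open set over which (AE) holds and applies the opposite implication there. The semicontinuity of $\tau$ then takes a third induction, which keeps track of the centers that do not dominate $T$.

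Here we work over $T$ itself, with generic point $\eta$, and assume only that $\tau(t)\le\tau(\eta)$ for all $t$. At each step we pass from the total space to the fiber at $t$, from there to the generic fiber, and back to the total space. The value of the function cannot decrease along this circuit, so it does not change. The same then happens to the number of components. This removes the local reduction, the appeal to the opposite implication, and the third induction. The individual comparisons come from [3], and (3.5) gives the details of this debt.

Section 1 contains the definitions and three standard facts on smooth morphisms. The theorem is stated in section 2 and proved in section 3. Section 4 derives the stratification. From [3] we take the definitions, but no lemma or theorem. As in [3], goodness of the algorithm is a hypothesis of the theorem. The existence of good algorithms is a separate result [3, Theorem 1.16], which we neither use nor reprove. References to [3] follow the arXiv version, and general terminology follows [6].

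## 1. GOOD ALGORITHMS AND FAMILIES OF IDEALS.

**(1.1)** Fix an *allowable collection* $\mathcal S$. This is a class of regular, excellent, noetherian schemes over fields of characteristic zero, closed under localization, extension of the base field, and passage to regular schemes of finite type over a member.

An *id-triple* $(W,\mathcal I,E)$ consists of an equidimensional $W\in\mathcal S$, a coherent ideal $\mathcal I$ with nonzero stalks, and a finite set $E$ of regular hypersurfaces with normal crossings.

A principalization algorithm attaches to each id-triple its *p-sequence*
$$W=W_0\leftarrow W_1\leftarrow\cdots\leftarrow W_r,\qquad h_i:W_i\to I^{(d)}\quad(0\le i\le r),$$
where the totally ordered set $I^{(d)}$ depends only on $d=\dim W$. Put $\mathcal I_i=\mathcal I\mathcal O_{W_i}$. The level sets of $h_i$, with their reduced structure, are its *strata*. The stratum on which $h_i$ takes its maximum $\operatorname{Max}h_i$ is the *center* $C_i$.

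We fix a good algorithm in the sense of [3, 1.2 and 1.13]. Of its defining properties we need the five below, and a sixth stated in (1.5).

**(P1)** Each $h_i$ is upper semicontinuous with finitely many values, and its strata are regular and pure dimensional. For $i<r$ we have $C_i\subseteq V(\mathcal I_i)$, and $W_{i+1}$ is the blowing-up of $W_i$ along $C_i$. The function $h_r$ is constant, so $C_r=W_r$.

**(P2)** For $i<r$, the functions $h_i$ and $h_{i+1}$ agree on $W_i\setminus C_i$, viewed as an open subscheme of $W_{i+1}$.

**(P3)** For $i<r$, the dimension of $C_i$ depends only on the element $\operatorname{Max}h_i$ of $I^{(d)}$.

**(P4)** The p-sequence commutes with extension of the base field.

**(P5)** The p-sequence commutes with open restriction and localization, once the steps whose center becomes empty are discarded.

Since $V(\mathcal I_i)\ne W_i$, the index $r$ is the only one for which $h_i$ is constant.

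**(1.2) Definition.** A *family of ideals* $\mathcal G=(\pi:W\to T,\mathcal I,E)$ is an id-triple together with a smooth morphism $\pi$, such that the restriction of $(W,\mathcal I,E)$ to each fiber is an id-triple. As in [3, 2.2], all the fibers have the same dimension $n$. In particular they are nonempty, so $T$ is regular.

We write $Y_t$ for the fiber of a $T$-scheme $Y$ at $t\in T$. The objects that the algorithm attaches to the id-triple on the fiber at $t$ are written $W_i^{(t)}$, $\mathcal I_i^{(t)}$, $h_i^{(t)}$, $C_i^{(t)}$, for $0\le i\le r_t$. For a scheme $Z$ of finite type over a field, $\nu(Z)$ is the number of connected components of $Z$ over an algebraic closure.

**(1.3) Three standard facts.** Let $T$ be a regular integral noetherian scheme over a field of characteristic zero, and let $Y\to T$ be smooth and of finite type.

**(a)** *A regular subscheme $S\subseteq Y$ is transversal to the fiber through a point $x\in S$ if and only if $S\to T$ is smooth at $x$. This always holds when $x$ lies on the generic fiber.*

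Let $t$ be the image of $x$, and $u_1,\dots,u_m$ a regular system of parameters of $\mathcal O_{T,t}$. Transversality says that the $u_i$ are part of a regular system of parameters of $\mathcal O_{S,x}$. This is equivalent to $S\to T$ being flat at $x$ with fiber regular at $x$ [8, Theorems 14.2, 15.1, 23.1], which in characteristic zero is smoothness. On the generic fiber $m=0$, and the condition is empty.

**(b)** *If a closed subscheme $C\subseteq Y$ is smooth over $T$, then the blowing-up of $Y$ along $C$ is smooth over $T$, and its fiber at $t$ is the blowing-up of $Y_t$ along $C_t$.*

Let $J$ be the ideal of $C$. The sheaves $J^k/J^{k+1}$ are locally free on $C$, so every $\mathcal O_Y/J^k$ is flat over $T$. Hence $\bigoplus J^k$ is flat over $T$ and restricts to the Rees algebra of $C_t$ in $Y_t$. The blowing-up is thus flat, with the stated smooth fibers.

**(c)** *If $Y\to T$ is also proper, then $\nu(Y_t)$ is independent of $t$. In particular, if $Y$ is nonempty then so is every $Y_t$.*

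Indeed, in the Stein factorization $Y\to T'\to T$, the first map has geometrically connected fibers and the second is finite étale ([11, Tag 0E0D]; see also [5, 15.5.7]).

**(1.4) Compatibility.** Let $\mathcal G$ be a family with $T$ integral, and let $\eta$ be the generic point of $T$. For $0\le j\le r$, the family is *$j$-compatible* if, for every $i<j$,
$$C_i\text{ is smooth over }T,\quad\text{and}\quad (C_i)_t=C_i^{(t)}\text{ for all }t\in T.\tag{1.4.1}$$
Every family is $0$-compatible. The definition is recursive, and a $j$-compatible family satisfies
$$W_j\text{ is smooth over }T,\qquad j\le r_t\ \text{ and }\ (W_j)_t=W_j^{(t)}\text{ for all }t\in T.\tag{1.4.2}$$

To see this, note that (1.4.2) holds for the index $0$. If it holds for an index $i<r$, then (1.4.1) makes sense for $i$. If (1.4.1) also holds, then $C_i^{(t)}\subseteq V(\mathcal I_i^{(t)})$, so $i<r_t$, and (1.3)(b) gives (1.4.2) for $i+1$.

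In [3, 1.11] the definition is phrased by means of transversality, after localizing at $t$. Fact (1.3)(a) translates our condition into that one. No step is discarded on localizing, because the centers in (1.4.1) meet every fiber.

**(1.5) The comparison axiom.** A good algorithm comes with an order-preserving injection $I^{(n)}\to I^{(d)}$, which we treat as an inclusion. By (1.3)(a), the last of its defining properties, [3, 1.13(5)], takes the following form.

**(P6)** If $\mathcal G$ is $j$-compatible and $x\in W_j$ lies over $t$, then
$$h_j(x)\le h_j^{(t)}(x),$$
with equality if and only if the stratum of $h_j$ through $x$ is smooth over $T$ at $x$.

Equality is automatic in two cases:
$$h_j(x)=h_j^{(t)}(x)\qquad\text{if }t=\eta,\text{ or if }x\notin V(\mathcal I_j).\tag{1.5.1}$$
The first case follows from (1.3)(a). For the second, (P1) and (P2) show that $h_j$ equals the constant $h_r$ outside $V(\mathcal I_j)$. The stratum through $x$ therefore coincides near $x$ with $W_j$, which is smooth over $T$.

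## 2. THE CONDITIONS AND THE STATEMENT OF THE THEOREM.

We keep the notation of (1.4).

**(2.1) Condition (AE).** Each of the centers $C_0,\dots,C_r$ is smooth, proper and surjective over $T$.

**(2.2)** For $t\in T$ and $0\le i\le r_t$, put
$$a_i(t)=\operatorname{Max}h_i^{(t)},\qquad c_i(t)=\nu\bigl(C_i^{(t)}\bigr).$$
By (P4), $c_i(t)$ counts the connected components of the $i$-th center of the geometric fiber. Define
$$\tau(t)=\bigl(a_0(t),c_0(t),\dots,a_{r_t}(t),c_{r_t}(t),\infty,\infty,\dots\bigr),$$
and order such sequences lexicographically.

**Condition $\tau$.** The function $\tau$ is constant on $T$.

**Condition $\tau'$.** We have $\tau(t)\le\tau(\eta)$ for all $t\in T$.

**(2.3) Theorem.** *Let $\mathcal G$ be a family of ideals over an integral scheme $T$, with all centers $C_i$ proper over $T$. Then Conditions (AE), $\tau$ and $\tau'$ are equivalent. When they hold, for every $t\in T$ we have $r_t=r$ and*
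$$(W_i)_t=W_i^{(t)},\qquad h_i|_{W_i^{(t)}}=h_i^{(t)},\qquad (C_i)_t=C_i^{(t)}\qquad(0\le i\le r).\tag{2.3.1}$$
*The same is true for the geometric fibers.*

This is [3, Theorem 2.3], with Condition $\tau'$ added. A family satisfying these conditions is called *equisolvable*.

## 3. PROOF OF THEOREM (2.3).

**(3.1) Proposition.** *Condition (AE) implies that $r_t=r$, that (2.3.1) holds, and that $\tau$ is constant.*

*Proof.* Every stratum of every $h_i$ is smooth over $T$. This follows by descending induction on $i$: by (P2), a stratum of $h_i$ is either $C_i$ or an open subscheme of a stratum of $h_{i+1}$.

Suppose that $\mathcal G$ is $j$-compatible. By (P6), $h_j^{(t)}$ is the restriction of $h_j$, for every $t$. Since $C_j$ meets every fiber, we get $a_j(t)=\operatorname{Max}h_j$ and $C_j^{(t)}=(C_j)_t$. The latter is an equality of schemes, as both sides are reduced. So $\mathcal G$ is $(j+1)$-compatible if $j<r$, and induction gives (2.3.1).

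In particular $h_r^{(t)}$ is constant, so $r_t=r$. We have seen that each $a_j$ is constant, and each $c_j$ is constant by (1.3)(c). ∎

**(3.2) Proposition.** *If the centers are proper over $T$, then Condition $\tau'$ implies Condition (AE).*

*Proof.* We prove by induction on $j\le r$ that $\mathcal G$ is $j$-compatible and that $a_i$ and $c_i$ are constant for $i<j$. There is nothing to prove for $j=0$. The case $j=r$ gives (AE), by (1.4.1) and (1.4.2).

Assume the assertion for some $j<r$, and drop the index $j$ from $h$, $C$, $a$ and $c$. As the earlier entries of $\tau$ are constant, Condition $\tau'$ gives
$$\bigl(a(t),c(t)\bigr)\le\bigl(a(\eta),c(\eta)\bigr)\qquad\text{for all }t\in T.\tag{3.2.1}$$

*The values.* Let $x\in C$ lie over $t$. Then
$$\operatorname{Max}h=h(x)\le h^{(t)}(x)\le a(t)\le a(\eta)\le\operatorname{Max}h.\tag{3.2.2}$$
The four inequalities come, in order, from (P6), the definition of $a(t)$, (3.2.1) and (1.5.1). All four must be equalities.

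By (P6), the first equality shows that $C$ is smooth over $T$. Being proper and nonempty, $C$ then meets every fiber, so (3.2.2) applies to every $t$. The other three equalities now give, in order,
$$C_t\subseteq C^{(t)},\qquad a(t)=a(\eta),\qquad C_\eta=C^{(\eta)}.$$
The last of these uses again that $h^{(\eta)}$ is the restriction of $h$.

*The components.* Each fiber has a point $y$ outside $V(\mathcal I_j)$, hence outside $C$. By (1.5.1), $h^{(t)}(y)=h(y)<\operatorname{Max}h=a(t)$. So $h^{(t)}$ is not constant, that is, $j<r_t$. Since $a$ is constant, (P3) shows that all the $C^{(t)}$ have the same pure dimension $e$.

Each connected component of $C$ has constant relative dimension over $T$. Its image is open, so it meets $C_\eta=C^{(\eta)}$. Hence $C_t$ also has pure dimension $e$. As $C^{(t)}$ is smooth, $C_t$ is a union of connected components of $C^{(t)}$, and this remains so over $\overline{k(t)}$. By (1.3)(c), and by (3.2.1) together with $a(t)=a(\eta)$,
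$$c(\eta)=\nu(C_\eta)=\nu(C_t)\le c(t)\le c(\eta).\tag{3.2.3}$$
Again all terms are equal. So $c$ is constant and $C_t=C^{(t)}$ for all $t$, which is the assertion for $j+1$. ∎

**(3.3)** Condition $\tau$ trivially implies Condition $\tau'$, so the two propositions give the equivalences and (2.3.1). The statement on geometric fibers follows from (P4). This proves Theorem (2.3). ∎

**(3.4) Remark.** One may prefer to assume properness only for $C_0,\dots,C_{r-1}$, so that $\pi$ need not be proper. The theorem remains true if (AE) is imposed only for $i<r$ and the last count $c_{r_t}(t)$ is omitted from $\tau(t)$.

The proofs are the same. In (3.1), $C_r=W_r$ is smooth over $T$ by (1.3)(b), and it meets every fiber by (1.4.2) once the induction reaches $r$. In (3.2), the number $c_j(t)$ is used only after $j<r_t$ has been shown.

**(3.5) Remark.** The observation that strata are locally later centers is in [3, 2.5(i)]. Bounding $h^{(t)}(x)$ on both sides, and comparing component counts with those of a general fiber, both occur in [3, 3.6 and 4.3]. What is different here is that both chains are closed at the generic fiber, using only (1.5.1) and a one-sided hypothesis.

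In particular, the equality $\operatorname{Max}h_j=\operatorname{Max}h_j^{(\eta)}$ is a conclusion of (3.2.2), whereas [3, 3.6] takes it as an input from [3, 3.2(c)]. It does require a hypothesis on $\tau$. Consider the conics $xy=s^2z^2$ over $\operatorname{Spec}k[s]_{(s)}$. The ideal has order $2$ at one point of the total space, and order at most $1$ on the generic fiber. The two maxima therefore differ for the algorithm of [4], whose function $h_0$ begins with the order.

## 4. SEMICONTINUITY AND HILBERT SCHEMES.

We now deduce from Theorem (2.3) the stratification of [3, section 4] for proper families.

**(4.1)** Let $T$ be any scheme of finite type over a field $k$ of characteristic zero, and let $\pi:W\to T$ be smooth and proper. Let $\mathcal I$ be a coherent ideal and $E$ a finite set of effective Cartier divisors on $W$, inducing an id-triple of dimension $n$ on every fiber. Assume that $W\times_TT'\in\mathcal S$ for every regular $T'$ of finite type over $T$. The function $\tau$ is defined on $T$ as in (2.2).

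Call $T'$ a *test scheme* if it is regular, integral and of finite type over $T$, or is the spectrum of a local ring of such a scheme. The pull-back to a test scheme is a family of ideals with proper centers. By (P4), its function $\tau$ is the pull-back of the one on $T$.

**(4.2) Theorem.** *In this situation $\tau$ is upper semicontinuous and takes finitely many values. Its level sets are therefore locally closed. The pull-back to a test scheme $T'$ is equisolvable if and only if $T'$ maps into a single level set.*

*Proof.* The last assertion is Theorem (2.3).

We show that $\tau(t)\ge\tau(z)$ whenever $t\neq z$ is a specialization of $z$. There is a test scheme $\operatorname{Spec}R$, with $R$ a discrete valuation ring, whose generic and closed points map to $z$ and $t$. To obtain it, blow up $\overline{\{t\}}$ in $\overline{\{z\}}$, normalize, and localize at a prime divisor dominating $\overline{\{t\}}$. If $\tau(t)<\tau(z)$, the family over $R$ would satisfy Condition $\tau'$ but not Condition $\tau$, contrary to Theorem (2.3).

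Next, let $Z\subseteq T$ be an integral closed subscheme, and pull the family back to the regular locus of $Z$. By (1.3)(a), the centers are smooth along the generic fiber. By properness, they are then smooth over a dense open set $U$. Those that remain nonempty over $U$ map onto $U$, by (1.3)(c). So (P5) shows that the family over $U$ satisfies (AE), and $\tau$ is constant on $U$.

By noetherian induction, $\tau$ has finitely many values and constructible level sets. Each set $\{\tau\ge\alpha\}$ is thus constructible and stable under specialization, hence closed [6, II, Exercise 3.18]. ∎

**(4.3) Corollary.** *Let $P\in\mathcal S$ be a smooth projective $k$-variety of dimension $n$, with a fixed projective embedding. Let $Q$ be a polynomial of degree less than $n$, and $H(Q)$ the Hilbert scheme of subschemes of $P$ with Hilbert polynomial $Q$. Define $\tau$ on $H(Q)$ by the ideal of the universal subscheme, with $E=\emptyset$.*

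*Then the sets $H(\alpha,Q)=\tau^{-1}(\alpha)$ form a finite partition of $H(Q)$ into locally closed subsets. With its reduced structure, $H(\alpha,Q)$ is universal for flat families of subschemes of $P$ with Hilbert polynomial $Q$ and $\tau\equiv\alpha$, parametrized by reduced $k$-schemes of finite type.*

*Proof.* The first assertion is Theorem (4.2) for $P\times H(Q)\to H(Q)$. Given a family as in the second assertion, (P4) shows that its classifying morphism to $H(Q)$ has image in $H(\alpha,Q)$. Since the source is reduced, this morphism factors uniquely through the reduced subscheme $H(\alpha,Q)$. ∎
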